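\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\E}{\mathcal E}
\newcommand{\Hs}{\mathcal H}
\newcommand{\bA}{\mathbf A}
\newcommand{\ba}{\mathbf a}
\newcommand{\bg}{\mathbf g}
\newcommand{\bff}{\mathbf f}
\newcommand{\Ea}{\mathcal E(\bA,\ba,\bg)}
\newcommand{\El}{\mathcal E(\bA,\leqslant\!\ba,\bg)}
\newcommand{\tG}{\widetilde G}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\begin{center}
{\Large\bf Exact solvability criteria in the Gauss variational\\
problem for infinite dimensional vector measures}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

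\begin{abstract}
We consider the minimal energy problem with an external field for
vector measures on a condenser of countably many closed plates in a
locally compact space. We assume neither that the kernel is bounded
between oppositely signed plates nor that the total charge is finite.
For every perfect kernel, the problem is solvable for all fields of a
natural class if and only if each plate has finite weighted capacity
and the energies of the positive and negative parts are controlled by
the energy of their difference. For finitely many plates and kernels
with the domination principle, solvability for all fields created by
measures of finite energy is equivalent to the existence of one signed
measure whose potential separates the plates. For a fixed field we
identify the charge lost at infinity and describe the charge vectors
for which a solution exists, with any number of plates of infinite
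capacity. We also answer a question of Zorii on strong completeness,
and find a sharp summability condition on the charges for the Riesz
kernels.
\end{abstract}

\section{Introduction}

Minimization of energy in the presence of an external field goes back
to Gauss and Frostman. The vector form of the problem is due to
Ohtsuka~\cite[\S\,2.9]{O}; for applications of weighted energy
problems in approximation theory, see~\cite{ST}. In the classical
compact setting a minimizer is produced by vague compactness. In
general two things can go wrong. Charge can escape to infinity, and
opposite charges can screen each other so well that their energies blow
up while the energy of their difference stays bounded. Our aim is to
determine when this happens. We first fix the notation.

Let $X$ be a locally compact Hausdorff space. A {\it kernel\/} is a
symmetric, lower semicontinuous (l.s.c.) function
$\kappa:X\times X\to[0,\infty]$. For Radon measures $\nu,\nu_1$ we write
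\[\kappa(\cdot,\nu)=\int\kappa(\cdot,y)\,d\nu(y),\qquad
\kappa(\nu,\nu_1)=\int\kappa\,d(\nu\otimes\nu_1),\qquad
\langle u,\nu\rangle=\int u\,d\nu.\]
The kernel is always assumed positive definite and consistent
(Sect.~\ref{sec:prel}). The space $\E$ of all $\nu$ with
$\kappa(|\nu|,|\nu|)<\infty$ carries the seminorm
$\|\nu\|=\kappa(\nu,\nu)^{1/2}$.

A {\it condenser\/} $\bA=(A_i)_{i\in I}$, $I\subset\mathbb N$, is a
locally finite family of closed sets, the {\it plates}, with signs
$\alpha_i=\pm1$. We put $I^\pm=\{i:\alpha_i=\pm1\}$ and require the
closed sets $A^\pm=\bigcup_{i\in I^\pm}A_i$ to be disjoint. Let
$\E(\bA)$ consist of all $\mu=(\mu^i)_{i\in I}$ such that $\mu^i\ge0$
is supported by $A_i$ and $\sum_{i,j}\kappa(\mu^i,\mu^j)<\infty$. Put
$R\mu=\sum_i\alpha_i\mu^i\in\E$. The {\it strong\/} semimetric on
$\E(\bA)$ is $\|R\mu-R\mu_1\|$. Given numbers $a_i>0$ and continuous
functions $g_i:A_i\to(0,\infty)$, let
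\[\Ea=\{\mu\in\E(\bA):\ \langle g_i,\mu^i\rangle=a_i\ \text{for all }i\}.\]
We assume throughout that this class is nonempty. The {\it Gauss
variational problem\/} for an external field $\bff=(f_i)_{i\in I}$ is
to minimize
\[G_\bff(\mu)=\|R\mu\|^2+2\sum_{i\in I}\langle f_i,\mu^i\rangle
\quad\text{over }\Ea.\]
Its solutions are called {\it equilibrium measures}.

The basic existence theorem is due to Zorii~\cite[Theorem~8.1]{Z13}. It
treats the fields $f_i=\alpha_i\kappa(\cdot,\sigma)$, $\sigma\in\E$
(her Case~II, which contains her Case~I), and l.s.c.\ fields $f_i\ge0$
(Case~III).\footnote{For compact $X$, negative values of the kernel and
of the field are also allowed in~\cite{Z13}. We leave this case aside.}
It assumes that either $I^-=\varnothing$ or
\begin{equation}\label{old}
\sup_{A^+\times A^-}\kappa<\infty\quad\text{and}\quad
\sum_{i\in I}\frac{a_i}{\inf g_i}<\infty.
\end{equation}
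It also assumes that each noncompact $A_i$ has finite capacity, and
that $g_i$ is bounded or $g_i^{r_i}\le\kappa(\cdot,\omega_i)$ nearly
everywhere on $A_i$, with $r_i>1$ and $\omega_i\in\E$. Equilibrium
measures then exist and form a vaguely compact class.

Later work went in three directions. In~\cite{Z14}, Zorii retained
(\ref{old}) and studied, for Case~II and a common weight bounded away
from zero, the vectors $\ba$ for which the problem is solvable. Her
description is complete when only one plate has infinite capacity.
(For $\bff=0$ and under further restrictions, the necessity of finite
capacity for solvability for all $\ba$ appears in~\cite[Sect.~5]{Z09}.)
For touching plates, sufficient conditions were found with the help of
upper constraints on the measures~\cite{DFHSZ,Z19}, and two-plate Riesz
problems were solved after weakening the notion of
energy~\cite{FZ,Z20}. In the scalar case there are conditions in terms
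of the growth of the field~\cite{DOSW} and of capacity and
(pseudo-)balayage~\cite{Z22,Z23}.

We drop (\ref{old}) and obtain conditions that are both necessary and
sufficient. Our fields are sums of a nonnegative l.s.c.\ function and
the potential of an element of the completion of $\E$; they include
Cases I--III. For perfect kernels the results are as follows.
\begin{itemize}
\item The problem is solvable for all such fields if and only if every
plate has finite $g_i$-weighted capacity and
$\|\sum_i\mu^i\|\le M(1+\|R\mu\|)$ on $\Ea$ (Theorem~\ref{th:all}).
The sufficiency holds for all consistent kernels and contains
\cite[Theorem~8.1]{Z13}.
\item If $I$ is finite and the domination principle holds, the problem
is solvable for all fields of Cases I--III if and only if some
$\theta\in\E$ satisfies $\alpha_i\kappa(\cdot,\theta)\ge g_i$ nearly
everywhere on each $A_i$ (Theorem~\ref{th:finite}).
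\item For a fixed field we find the plates that can lose charge
(Theorem~\ref{th:field}) and the amounts they retain
(Theorem~\ref{th:charges}). There may be infinitely many such plates,
of both signs. This extends the description in~\cite{Z14}.
\item We characterize the strong completeness of $\E(\bA)$
(Theorem~\ref{th:complete}). The question raised in
\cite[Remark~9.2]{Z13} has a negative answer.
\item For the Riesz kernels and separated plates of bounded overlap,
the summability in (\ref{old}) is replaced by a sharp weaker condition
on the positive plates alone (Theorem~\ref{th:riesz}).
\end{itemize}
Two limitations remain. For infinite condensers violating the
inequality in the first item, we have no explicit criterion for Cases
I--III alone. Also, the threshold form of Theorem~\ref{th:charges}
requires the plates that can lose charge not to overlap other plates;
otherwise we only have the criterion of Theorem~\ref{th:relax}.

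The joint use of the vague and strong topologies is taken
from~\cite{F60,Z13}, and the idea of freeing the charge of a plate
from~\cite{Z14}. Lemmas~\ref{l:tail} and~\ref{l:dom} are in the spirit
of Fuglede's energy capacity of functions~\cite{F16}. Assigning a price
to escaping mass is familiar from concentration-compactness~\cite{Li}.
Lemma~\ref{l:LS} is an energy analogue of the Lewy--Stampacchia
inequality~\cite{LS}.

\section{Preliminaries: consistent and perfect kernels}\label{sec:prel}

For $F\subset X$, let $\E^+(F)$ consist of the positive measures in
$\E$ concentrated on $F$, let $\E^+_c(F)$ consist of those with compact
support in $F$, and let $\E^+=\E^+(X)$. The interior capacity is
$C(F)=\sup\{\nu(X)^2:\nu\in\E^+_c(F),\ \|\nu\|\le1\}$. A Borel
condition holds {\it nearly everywhere\/} (n.e.) on $F$ if it holds
$\nu$-a.e.\ for every $\nu\in\E^+_c(F)$. Integrals of positive
functions are suprema of integrals over compact sets, and ``a.e.''
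means locally almost everywhere. We denote by $\Hs$ the Hilbert
completion of $\E$ modulo elements of seminorm zero, and keep the
notation $\kappa(\cdot,\cdot)$ for its scalar product.

The kernel is {\it consistent\/} if every strongly bounded, vaguely
convergent net in $\E^+$ converges to its vague limit weakly in $\Hs$.
It is {\it perfect\/} if, moreover, $\|\cdot\|$ is a norm on $\E$. It
satisfies the {\it domination principle\/} if, for $\nu,\nu_1\in\E^+$,
the inequality $\kappa(\cdot,\nu)\le\kappa(\cdot,\nu_1)$ holds
everywhere once it holds $\nu$-a.e. The Riesz kernels
$|x-y|^{\alpha-n}$, $0<\alpha<n$, are perfect, and for $\alpha\le2$
they satisfy the domination principle~\cite{L}.

We use the following facts from~\cite{F60}. The energy, and the
integral of an l.s.c.\ function $\ge0$, are vaguely l.s.c.\ on positive
measures. Potentials of measures in $\E$ are finite n.e. If
$\nu\in\E^+$ and $B$ is a Borel set, then $\nu|_K\to\nu|_B$ strongly as
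the compact set $K\subset B$ increases. For a perfect kernel, compact
sets have finite capacity, and $\E^+(F)$ is strongly complete for
closed $F$. Finally, since $\kappa\ge0$,
\begin{equation}\label{mono}
\|\nu_1\|^2+\|\nu-\nu_1\|^2\le\|\nu\|^2\quad\text{if }0\le\nu_1\le\nu.
\end{equation}

\begin{lemma}\label{l:tail}
Let $F$ be closed and let $u:F\to[0,\infty)$ be upper semicontinuous.
Suppose that $\langle u,\nu\rangle\le M\|\nu\|$ on
$\E^+_c(F\setminus K_0)$ for some compact $K_0$. Then
$\nu\mapsto\langle u,\nu\rangle$ is vaguely upper semicontinuous on
strongly bounded subsets of $\E^+(F)$.
\end{lemma}

\begin{proof}
For compact $K\supset K_0$ put
$\delta(K)=\sup\{\langle u,\nu\rangle:\nu\in\E^+_c(F\setminus K),\
\|\nu\|\le1\}$. Suppose that $\delta(K)>\delta>0$ for all $K$. Choose
$\nu_K\in\E^+_c(F\setminus K)$ with $\|\nu_K\|\le1$ and
$\langle u,\nu_K\rangle>\delta$. This net tends to zero vaguely, hence
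weakly. By Mazur's theorem it has convex combinations $\nu$ of
arbitrarily small seminorm. They satisfy
$\delta<\langle u,\nu\rangle\le M\|\nu\|$, a contradiction. Thus
$\inf_K\delta(K)=0$. Since
$0\le\langle u,\nu\rangle-\langle u1_K,\nu\rangle\le\delta(K)\|\nu\|$,
our functional is, on bounded sets, a uniform limit of the upper
semicontinuous functionals $\langle u1_K,\nu\rangle$.
\end{proof}

\begin{lemma}\label{l:dom}
Let $\kappa$ be perfect and let $P\subset\E^+$ be a convex cone. Let
$p:P\to\mathbb R$ be additive and positively homogeneous, with
$p(\nu)\le M\|\nu\|$. Then there is $\omega\in\E^+$ such that
$p(\nu)\le\kappa(\omega,\nu)$ on $P$.
\end{lemma}

\begin{proof}
The functional $J(\nu)=\|\nu\|^2-2p(\nu)$ is bounded below on $P$. A
minimizing sequence $\nu_n$ is Cauchy by the parallelogram identity, so
it converges to some $\omega\in\E^+$. For $\nu\in P$ and $t>0$,
\[0\le\lim_n\,[J(\nu_n+t\nu)-J(\nu_n)]
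=2t\,[\kappa(\omega,\nu)-p(\nu)]+t^2\|\nu\|^2.\]
Divide by $t$ and let $t\to0$.
\end{proof}

\begin{lemma}\label{l:jordan}
Let $\kappa$ be perfect and let $F_+,F_-$ be disjoint closed sets. If
the sequences $\nu_n^\pm\in\E^+(F_\pm)$ are bounded and
$\nu_n^+-\nu_n^-\to x$ in $\Hs$, then $x=\zeta^+-\zeta^-$ with
$\zeta^\pm\in\E^+(F_\pm)$, and $\nu_n^\pm\to\zeta^\pm$ weakly.
\end{lemma}

\begin{proof}
The cones $\E^+(F_\pm)$ are closed and convex in $\Hs$. Hence every
subsequence has a further subsequence with weak limits
$\zeta^\pm\in\E^+(F_\pm)$, and $\zeta^+-\zeta^-=x$. The measures
$\zeta^\pm$ are the Jordan parts of $x$, so they do not depend on the
subsequence.
\end{proof}

\section{Vector measures. External fields}

For $\mu\in\E(\bA)$ put
\[\mu^\pm=\sum_{i\in I^\pm}\mu^i,\qquad|\mu|=\mu^++\mu^-,\qquad
N(\mu)=\bigl\|\,|\mu|\,\bigr\|.\]
Since $\mu^\pm$ are the Jordan parts of $R\mu$, the measure $|\mu|$ and
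the number $N(\mu)$ depend only on the measure $R\mu$. Moreover,
\begin{equation}\label{N}
N(\mu)^2=\|R\mu\|^2+4\kappa(\mu^+,\mu^-).
\end{equation}
The {\it vague\/} topology on vector measures is that of componentwise
vague convergence. We write
\[d_i(\mu)=a_i-\langle g_i,\mu^i\rangle,\qquad
\El=\{\mu\in\E(\bA):d_i(\mu)\ge0\text{ for all }i\}.\]

Every $h\in\Hs$ has a potential. Write $h=\sum_k\sigma_k$ with
$\sigma_k\in\E$ and $\sum_k\|\sigma_k\|<\infty$. Splitting $\nu\in\E^+$
according to the sign of $\kappa(\cdot,\sigma_k)$ gives
$\langle|\kappa(\cdot,\sigma_k)|,\nu\rangle\le2\|\sigma_k\|\,\|\nu\|$.
Hence $U^h=\sum_k\kappa(\cdot,\sigma_k)$ converges n.e.\ and in
$L^1(\nu)$, and $\langle U^h,\nu\rangle=\kappa(h,\nu)$. For the Riesz
kernels, $\Hs$ is Deny's space of distributions of finite
energy~\cite{L}.

By an {\it external field\/} we shall mean a family
\begin{equation}\label{field}
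f_i=\psi_i+\alpha_iU^h,\qquad\psi_i:X\to[0,\infty]\text{ l.s.c.},
\quad h\in\Hs.
\end{equation}
Case~II corresponds to $\psi_i=0$, $h\in\E$, and Case~III to $h=0$. We
have
\begin{equation}\label{G}
G_\bff(\mu)=\|R\mu+h\|^2-\|h\|^2+2\sum_i\langle\psi_i,\mu^i\rangle.
\end{equation}
Thus $V:=\inf_{\Ea}G_\bff\ge-\|h\|^2$. The field is called {\it
admissible\/} if $V<\infty$.

\section{Statements on solvability and completeness}

\subsection{Stability and weighted capacity}

\begin{definition}
The triple $(\bA,\ba,\bg)$ is {\it stable\/} if, for some $M<\infty$,
\begin{equation}\label{S}
N(\mu)\le M(1+\|R\mu\|)\quad\text{for all }\mu\in\Ea.\tag{S}
\end{equation}
A plate $A_i$ has {\it finite weighted capacity\/} if there are a
compact set $K$ and $M<\infty$ such that
$\langle g_i,\nu\rangle\le M\|\nu\|$ on $\E^+_c(A_i\setminus K)$.
\end{definition}

\begin{definition}\label{def:T}
For a field (\ref{field}), let $T_i$ be the set of all $t\ge0$ for
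which there are a compact set $K$ and $M<\infty$ such that
\begin{equation}\label{T}
t\langle g_i,\nu\rangle\le\langle\psi_i,\nu\rangle+M\|\nu\|
\quad\text{for all }\nu\in\E^+_c(A_i\setminus K).
\end{equation}
This set is an interval containing $0$. Put $\tau_i=\sup T_i\le\infty$
and $L=\{i\in I:\tau_i\in T_i\}$.
\end{definition}

If $A_i$ has finite weighted capacity, then $T_i=[0,\infty)$. If it
does not and $\psi_i=0$, then $T_i=\{0\}$. For a perfect kernel,
compact sets have finite capacity, so in both definitions the
inequality extends, with a larger $M$, to all of $\E^+(A_i)$.

\subsection{Solvability for all external fields}

\begin{theorem}\label{th:all}
For a perfect kernel the following are equivalent:
\begin{itemize}
\item[\rm(i)] the problem is solvable for every admissible field;
\item[\rm(ii)] $\Ea$ is strongly complete;
\item[\rm(iii)] {\rm(\ref{S})} holds and every plate has finite
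weighted capacity.
\end{itemize}
If {\rm(\ref{S})} holds, these are also equivalent to solvability for
all fields of Case~II. For any consistent kernel, {\rm(iii)} implies
{\rm(i)} and the vague compactness of the class of equilibrium measures.
\end{theorem}

\begin{remark}
By (\ref{N}), condition (\ref{S}) holds if $I^-=\varnothing$ or, more
generally, if
\[\sum_{i\in I^+,\,j\in I^-}a_ia_j\sup_{x\in A_i,\,y\in A_j}
\frac{\kappa(x,y)}{g_i(x)g_j(y)}<\infty,\]
and this follows from (\ref{old}). The plates allowed in
\cite[Theorem~8.1]{Z13} have finite weighted capacity, because
$g_i\le1+g_i^{r_i}$ and $\nu(X)\le C(A_i)^{1/2}\|\nu\|$. So that
theorem is a special case. For perfect kernels, Lemma~\ref{l:dom} shows
that finite weighted capacity means exactly
$g_i\le\kappa(\cdot,\omega_i)$ n.e.\ on $A_i$ for some
$\omega_i\in\E^+$. Thus the right exponent is $r_i=1$, with no
assumption on $C(A_i)$.
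\end{remark}

If only $h\in\E$ is allowed, stability can be dispensed with.

\begin{theorem}\label{th:finite}
Let $I$ be finite, and let $\kappa$ be perfect and satisfy the
domination principle. The following are equivalent:
\begin{itemize}
\item[\rm(i)] the problem is solvable for every field of Case~II;
\item[\rm(ii)] it is solvable for every admissible field with $h\in\E$;
\item[\rm(iii)] there is $\theta\in\E$ such that
$\alpha_i\kappa(\cdot,\theta)\ge g_i$ n.e.\ on $A_i$ for every $i\in I$.
\end{itemize}
In particular, these properties do not depend on $\ba$. The implication
{\rm(i)}$\Rightarrow${\rm(iii)} holds for every perfect kernel.
\end{theorem}

The domination principle cannot be omitted (Example~\ref{ex:dom}).

\subsection{Solvability for a given external field}

\begin{theorem}\label{th:field}
Let {\rm(\ref{S})} hold and let $\bff$ be admissible.
\begin{itemize}
\item[\rm(a)] If $L=\varnothing$, that is, if no $T_i$ has a largest
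element, then the class of equilibrium measures is nonempty and vaguely
compact.
\item[\rm(b)] If $\kappa$ is perfect and $\ell\in L$, then there is
$\omega\in\E^+$ such that the problem becomes unsolvable when
$\kappa(\cdot,\omega)$ is added to $\psi_\ell$.
\end{itemize}
\end{theorem}

Adding such a potential changes neither admissibility nor the sets
$T_i$. So $L=\varnothing$ is the exact condition for solvability that
persists under these perturbations. It covers plates of finite weighted
capacity, fields with $\psi_i/g_i\to\infty$ at infinity, and also some
bounded fields on plates of infinite capacity (Example~\ref{ex:slow}).

Now let $\kappa$ be perfect, and suppose that
\begin{equation}\label{disj}
C(A_\ell\cap A_j)=0\quad\text{for all }\ell\in L,\ j\ne\ell.
\end{equation}
For $\ell\in L$, consider the problem of minimizing
\begin{equation}\label{aux}
G_\ell(\mu)=G_\bff(\mu)+2\sum_{i\ne\ell}\tau_id_i(\mu)
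-2\tau_\ell\langle g_\ell,\mu^\ell\rangle\qquad(\infty\cdot0=0)
\end{equation}
over all $\mu\in\E(\bA)$ with $\langle g_\ell,\mu^\ell\rangle<\infty$
and $d_i(\mu)\ge0$ for $i\ne\ell$. By strict convexity of the squared
norm, any two solutions have the same $R$-image. By (\ref{disj}) they
then have the same $\ell$-th component. Let $\Lambda_\ell$ be the value
of $\langle g_\ell,\mu^\ell\rangle$ at a solution, and put
$\Lambda_\ell=\infty$ if there is none. This number does not depend on
$a_\ell$.

\begin{theorem}\label{th:charges}
Let $\kappa$ be perfect, let $\bff$ be admissible, and let
{\rm(\ref{disj})} hold. The problem is solvable if and only if
$a_\ell\le\Lambda_\ell$ for all $\ell\in L$ and
\begin{equation}\label{B}
\text{some minimizing sequence $\mu_n\in\Ea$ has }
\sup_nN(\mu_n)<\infty.\tag{B}
\end{equation}
\end{theorem}

By (\ref{G}), condition (\ref{B}) is automatic under (\ref{S}), and in
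particular under (\ref{old}).

\subsection{Strong completeness of $\E(\bA)$}

\begin{theorem}\label{th:complete}
For a perfect kernel, $\E(\bA)$ is strongly complete if and only if
$N(\mu)\le M\|R\mu\|$ on $\E(\bA)$ for some $M<\infty$. For every Riesz
kernel this fails for some condenser of two plates at positive distance.
\end{theorem}

\begin{remark}
In \cite[Remark~9.2]{Z13} it is asked whether $\E(\bA)$ is complete for
perfect kernels under (\ref{old}), and it is stated that this is so for
the Riesz kernels. With the energy as defined there, that statement
needs a correction. In \cite[Sect.~1]{Z20} the underlying result is
quoted with a bound on the total mass, and our example does not affect
that version.
\end{remark}

\section{The relaxed problem}

In this section $\kappa$ is consistent and $\bff$ is admissible. For
$\mu\in\El$ define
\begin{align*}
\Psi(\mu)&=\sum_{i\in I}\bigl[\langle\psi_i,\mu^i\rangle
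+\tau_id_i(\mu)\bigr]\in[0,\infty],\\
\tG(\mu)&=\|R\mu+h\|^2-\|h\|^2+2\Psi(\mu).
\end{align*}
Thus a unit of charge missing from $A_i$ costs $2\tau_i$. On $\Ea$ we
have $\tG=G_\bff$. The set $\{\Psi<\infty\}$ is convex, and $\Psi$ is
affine on it. Minimizers of $\tG$ will be called {\it relaxed solutions}.

\begin{lemma}\label{l:lsc}
Each set $B_r=\{\mu\in\El:N(\mu)\le r\}$ is vaguely compact, and $N$,
$\Psi$ and $\tG$ are vaguely l.s.c.\ on it.
\end{lemma}

\begin{proof}
The positive measures on $A_i$ with $\langle g_i,\nu\rangle\le a_i$
form a vaguely closed and bounded, hence compact, set. The product of
these sets is compact. By local finiteness the maps $\mu\mapsto\mu^\pm$
are vaguely continuous. So $N$ is l.s.c.\ and $B_r$ is compact. On
$B_r$ we have $\|\mu^\pm\|\le r$. By consistency, $\mu\mapsto R\mu$ is
continuous from $B_r$ to the weak topology of $\Hs$, and therefore
$\|R\mu+h\|$ is l.s.c.

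Fix $i$ and $t\in T_i$, and put $u=(tg_i-\psi_i)^+$ and
$v=(\psi_i-tg_i)^+$ on $A_i$. Apply (\ref{T}) to the trace of $\nu$ on
the closed set $\{\psi_i\le tg_i\}$. With (\ref{mono}), this shows that
$u$ satisfies the hypothesis of Lemma~\ref{l:tail}. As $v$ is l.s.c.,
the function
\[\langle\psi_i,\mu^i\rangle+td_i(\mu)
=ta_i+\langle v,\mu^i\rangle-\langle u,\mu^i\rangle\]
is l.s.c.\ on $B_r$. Its supremum over $t\in T_i$ is the $i$-th term of
$\Psi$. Hence $\Psi$ is a sum of nonnegative l.s.c.\ functions.
\end{proof}

\begin{lemma}\label{l:rec}
If $\tG(\mu)<\infty$, there are $\mu_n\in\Ea$ such that
$\mu_n^i\ge\mu^i$ for all $i$, $N(\mu_n-\mu)\to0$, and
$\limsup_nG_\bff(\mu_n)\le\tG(\mu)$.
\end{lemma}

\begin{proof}
Put $\varepsilon_i=2^{-i}/n$ and $d_i=d_i(\mu)$. If $d_i=0$, let
$\nu^i=0$. If $d_i>0$, then $\tau_i<\infty$, and
$t=\tau_i+\varepsilon_i/d_i$ is not in $T_i$. So (\ref{T}), with
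$K=\varnothing$ and $M=td_i/\varepsilon_i$, fails for some
$\nu^i\in\E^+_c(A_i)$. Normalize this measure by
$\langle g_i,\nu^i\rangle=d_i$. Then $\|\nu^i\|<\varepsilon_i$ and
$\langle\psi_i,\nu^i\rangle<\tau_id_i+\varepsilon_i$. Take
$\mu_n=(\mu^i+\nu^i)_{i\in I}$.
\end{proof}

\begin{theorem}\label{th:relax}
The following assertions hold.
\begin{itemize}
\item[\rm(a)] $\inf\tG=V$. Hence the equilibrium measures are exactly
the relaxed solutions $\gamma$ with $d_i(\gamma)=0$ for all $i$.
\item[\rm(b)] A relaxed solution exists if and only if {\rm(\ref{B})}
holds.
\item[\rm(c)] Every relaxed solution $\gamma$ has $d_i(\gamma)=0$ for
all $i\notin L$.
\item[\rm(d)] Under {\rm(\ref{S})}, the sets $\{\tG\le c\}$,
$c\in\mathbb R$, are vaguely compact. Hence the relaxed solutions form
a nonempty, vaguely compact class.
\end{itemize}
\end{theorem}

\begin{proof}
Assertion (a) follows from Lemma~\ref{l:rec}. So does the necessity
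in~(b). Conversely, by Lemma~\ref{l:lsc}, a minimizing sequence in
$B_r$ has a cluster point $\gamma$ with $\tG(\gamma)\le V$.

To prove (c), let $d_i(\gamma)>0$. Then $\tau_i<\infty$. Take
$\nu\in\E^+_c(A_i)$ with $\langle\psi_i,\nu\rangle<\infty$. For small
$s>0$ we may add $s\nu$ to $\gamma^i$. Differentiating at $s=0$ gives
\[\tau_i\langle g_i,\nu\rangle\le\langle\psi_i,\nu\rangle
+\alpha_i\kappa(R\gamma+h,\nu)
\le\langle\psi_i,\nu\rangle+\|R\gamma+h\|\,\|\nu\|.\]
Thus $\tau_i\in T_i$, that is, $i\in L$.

By Lemma~\ref{l:rec}, the inequality in (\ref{S}) extends to all $\mu$
with $\tG(\mu)<\infty$. Since $\|R\mu\|$ is bounded on $\{\tG\le c\}$,
this set lies in some $B_r$. Now (d) follows from Lemma~\ref{l:lsc}.
\end{proof}

\section{Proof of Theorems~\ref{th:field} and~\ref{th:charges}}

\begin{proof}[Proof of Theorem~\ref{th:field}]
Part (a) follows from Theorem~\ref{th:relax}.

For (b), note that $\tau_\ell<\infty$, so $\tG$ is finite at some $\mu$
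with $\mu^\ell=0$. By Theorem~\ref{th:relax}(d), $\tG$ attains its
minimum over $\{\mu^\ell=0\}$ at some $\gamma$. Put $w=R\gamma+h$ and
\[p(\nu)=\tau_\ell\langle g_\ell,\nu\rangle-\langle\psi_\ell,\nu\rangle
-\alpha_\ell\kappa(w,\nu)\]
for $\nu\in\E^+(A_\ell)$ with
$\langle g_\ell+\psi_\ell,\nu\rangle<\infty$. Since
$\tau_\ell\in T_\ell$, we have $p(\nu)\le M\|\nu\|$.
Lemma~\ref{l:dom} gives $\omega_0\in\E^+$ with
$p(\nu)\le\kappa(\omega_0,\nu)$. Put $\omega=\omega_0+|\gamma|$. The
relaxed functional of the modified field is
$\tG_1(\mu)=\tG(\mu)+2\kappa(\omega,\mu^\ell)$.

Let $\tG(\mu)<\infty$, and let $\mu'$ be $\mu$ with its $\ell$-th
component replaced by $0$. Then
\[\tG(\mu)-\tG(\gamma)=\|R\mu-R\gamma\|^2
+2\bigl[\kappa(w,R\mu'-R\gamma)+\Psi(\mu')-\Psi(\gamma)\bigr]
-2p(\mu^\ell).\]
The bracket is half the derivative of $\tG$ at $\gamma$ in the
direction $\mu'-\gamma$, so it is nonnegative. Hence
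\[\tG_1(\mu)\ge\tG_1(\gamma)+\|R\mu-R\gamma\|^2
+2\kappa(|\gamma|,\mu^\ell).\]
A minimizer $\mu$ of $\tG_1$ therefore satisfies $R\mu=R\gamma$ and
$\kappa(|\gamma|,\mu^\ell)=0$. The first relation gives
$\mu^\ell\le|\gamma|$, and the second then gives $\mu^\ell=0$. By
Theorem~\ref{th:relax}(a), the modified problem has no solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:charges}]
By Theorem~\ref{th:relax}, it suffices to show that every relaxed
solution $\gamma$ satisfies
\begin{equation}\label{min}
\langle g_\ell,\gamma^\ell\rangle=\min(a_\ell,\Lambda_\ell),
\qquad\ell\in L.
\end{equation}
On $\El$ we have $G_\ell=\tG-2\tau_\ell a_\ell$. Suppose that
$d_\ell(\gamma)>0$. For any competitor $\mu$ in (\ref{aux}), the measure
$\gamma+s(\mu-\gamma)$ lies in $\El$ for small $s>0$. By convexity,
$G_\ell(\mu)\ge G_\ell(\gamma)$. So $\gamma$ minimizes $G_\ell$, and
$\Lambda_\ell=\langle g_\ell,\gamma^\ell\rangle<a_\ell$. Conversely,
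suppose that $\Lambda_\ell<a_\ell$. Then a minimizer of $G_\ell$ lies
in $\El$. Hence $\gamma$ also minimizes $G_\ell$, and
$\langle g_\ell,\gamma^\ell\rangle=\Lambda_\ell$. This proves
(\ref{min}).
\end{proof}

\section{Proof of Theorems~\ref{th:all} and~\ref{th:complete}}

Let $D\subset\Hs$ be the $R$-image of $\Ea$. Strong completeness of
$\Ea$ means that $D$ is closed. For $\psi_i=0$, the Gauss problem asks
for a point of $D$ nearest to $-h$.

\begin{lemma}\label{l:cap}
Let $\kappa$ be perfect. If all plates have finite weighted capacity,
then $N$ attains its minimum on $\Ea$. Otherwise there is
$\gamma\in\E(\bA)$ with $R\gamma\in\overline D\setminus D$, and so the
problem is unsolvable for the Case~II field with $h=-R\gamma$.
\end{lemma}

\begin{proof}
Take $\bff=0$. Then $\mathcal K=\{\Psi=0\}$ consists of all $\mu\in\El$
with $d_i(\mu)=0$ for every plate of finite weighted capacity. By
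Lemma~\ref{l:lsc}, $N$ attains its minimum on $\mathcal K$ at some
$\gamma$. This proves the first claim.

Now let $A_\ell$ have infinite weighted capacity. By Lemma~\ref{l:rec},
$R\gamma\in\overline D$. Suppose that $R\gamma=R\lambda$ with
$\lambda\in\Ea$. Replacing $\lambda^\ell$ by $0$ gives
$\lambda'\in\mathcal K$, and by (\ref{mono})
$N(\lambda')<N(\lambda)=N(\gamma)$. This is impossible.
\end{proof}

\begin{lemma}\label{l:baire}
Let $\kappa$ be perfect, and let $\mathcal D\subset\E(\bA)$ be nonempty,
convex and strongly complete. Then $N(\mu)\le M(1+\|R\mu\|)$ on
$\mathcal D$ for some $M<\infty$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:jordan}, the sets
$\{R\mu:\mu\in\mathcal D,\ N(\mu)\le r\}$, $r\in\mathbb N$, are closed
in the complete metric space $R\mathcal D$. They cover it. By Baire's
theorem there are $r$, $\delta>0$ and $\mu_0\in\mathcal D$ such that
$N(\mu)\le r$ whenever $\mu\in\mathcal D$ and
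$\|R\mu-R\mu_0\|\le\delta$. For arbitrary $\mu\in\mathcal D$ put
$s=\delta/(\delta+\|R\mu-R\mu_0\|)$. By (\ref{mono}),
$sN(\mu)\le N\bigl((1-s)\mu_0+s\mu\bigr)\le r$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:all}]
Under (iii) we have $L=\varnothing$ for every field.
Theorem~\ref{th:field}(a) then gives (i) and the compactness, for any
consistent kernel. If (i) holds and $x\in\overline D$, take $\psi_i=0$
and $h=-x$. A solution $\lambda$ has $R\lambda=x$, so (ii) holds.
Lemmas~\ref{l:cap} and~\ref{l:baire} show that (ii) implies (iii).
Finally, (\ref{S}) and solvability in Case~II imply (iii) by
Lemma~\ref{l:cap}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:complete}]
The necessity follows from Lemma~\ref{l:baire} and homogeneity.
Conversely, let the inequality hold and let $\mu_n$ be a Cauchy
sequence. Then $N(\mu_n)$ is bounded. By Lemma~\ref{l:jordan},
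$R\mu_n\to\zeta^+-\zeta^-$ with $\zeta^\pm\in\E^+(A^\pm)$. For
$i\in I^\pm$, let $\mu^i$ be the trace of $\zeta^\pm$ on
$A_i\setminus\bigcup_{j<i}A_j$. Then $\mu_n\to\mu$ strongly. The
example is given at the end of Sect.~\ref{sec:sum}.
\end{proof}

\section{Proof of Theorem~\ref{th:finite}}

\subsection{An a priori estimate}

\begin{lemma}\label{l:LS}
Let $\kappa$ be perfect and satisfy the domination principle. Let
$\mu_+,\mu_-\in\E^+$ have disjoint supports, let $\sigma\in\E$, and put
$\xi=\mu_+-\mu_-+\sigma$. If $\kappa(\cdot,\xi)\le0$ $\mu_+$-a.e.\ and
$\kappa(\cdot,\xi)\ge0$ $\mu_-$-a.e., then
$\|\mu_++\mu_-\|\le\bigl\|\,|\sigma|\,\bigr\|$.
\end{lemma}

\begin{proof}
Given $\delta>0$, choose disjoint compact sets $F_\pm$ such that
$\pm\kappa(\cdot,\xi)\le0$ everywhere on $F_\pm$ and
$\|\mu_\pm-\mu_\pm|_{F_\pm}\|<\delta$. Moving the two remainders into
$\sigma$ leaves $\xi$ unchanged, and alters each side of the desired
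inequality by at most $2\delta$. So we may assume that
$\mu_\pm\in\E^+(F_\pm)$.

Put $m=\mu_++\mu_-$ and fix $\varepsilon>0$. The functional
\[\|\eta_+-\eta_-\|^2+\varepsilon\|\eta_+\|^2+\varepsilon\|\eta_-\|^2
-2\kappa(m,\eta_++\eta_-)\]
is continuous, convex and coercive on the closed convex cone
$\E^+(F_+)\times\E^+(F_-)$ in $\Hs\times\Hs$. Let $(\eta_+,\eta_-)$
minimize it, and put $\eta=\eta_+-\eta_-$. Then
\begin{equation}\label{euler}
\kappa(\pm\eta+\varepsilon\eta_\pm,\nu)\ge\kappa(m,\nu)
\quad\text{for all }\nu\in\E^+(F_\pm),
\end{equation}
with equality if $\nu\le\eta_\pm$. The equality means that
\[\kappa\bigl(\cdot,(1+\varepsilon)\eta_\pm\bigr)
=\kappa(\cdot,m+\eta_\mp)\quad\eta_\pm\text{-a.e.}\]
By the domination principle, the left side is at most the right side
everywhere. Hence $|\kappa(\cdot,\eta)|\le\kappa(\cdot,m)$ n.e. Also
$\kappa(\eta,\xi)\le0$, by the choice of $F_\pm$. Therefore
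\[\kappa(\eta,\mu_+-\mu_-)\le-\kappa(\eta,\sigma)\le\kappa(m,|\sigma|).\]
Adding the inequalities (\ref{euler}) for $\nu=\mu_\pm$, we get
\begin{equation}\label{est}
\|m\|^2\le\kappa(m,|\sigma|)+\kappa(\varepsilon\eta_+,\mu_+)
+\kappa(\varepsilon\eta_-,\mu_-).
\end{equation}

Put $q^2=\|\eta_+\|^2+\|\eta_-\|^2$. The equalities in (\ref{euler}) for
$\nu=\eta_\pm$ give $\|\eta\|^2+\varepsilon q^2\le\sqrt2\,\|m\|\,q$.
Thus $\varepsilon q\le\sqrt2\,\|m\|$ and
$\|\varepsilon\eta\|^2\le2\varepsilon\|m\|^2$. By Lemma~\ref{l:jordan}
with $x=0$, both $\varepsilon\eta_+$ and $\varepsilon\eta_-$ tend to
zero weakly as $\varepsilon\to0$. Now (\ref{est}) gives
$\|m\|^2\le\|m\|\,\bigl\|\,|\sigma|\,\bigr\|$.
\end{proof}

\subsection{Sufficiency of (iii)}

Assume (iii), and let $\bff$ be admissible with $h=\sigma\in\E$. Every
plate has finite weighted capacity. So $L=\varnothing$, and
$\tG=\infty$ outside $\Ea$. By Theorem~\ref{th:relax}, it suffices to
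verify (\ref{B}).

For $0<\varepsilon\le1$, Lemma~\ref{l:lsc} shows that
$G_\bff+\varepsilon N^2$ has a minimizer $\lambda=\lambda_\varepsilon$
on $\Ea$. Clearly $G_\bff(\lambda_\varepsilon)\to V$ as
$\varepsilon\to0$. Fix $\mu_0\in\Ea$ with $G_\bff(\mu_0)<\infty$.
Comparison with $\mu_0$ shows that $\|R\lambda+\sigma\|$ and
$\varepsilon N(\lambda)$ are bounded uniformly in $\varepsilon$. Put
\[W_i(\nu)=\alpha_i\kappa(R\lambda+\sigma,\nu)+\langle\psi_i,\nu\rangle
+\varepsilon\kappa(|\lambda|,\nu).\]
Since $I$ is finite, $W_i(\mu_0^i)\le ca_i$ with $c\ge0$ independent of
$i$ and $\varepsilon$.

Let $0\le\nu\le\lambda^i$ and $\beta=\langle g_i,\nu\rangle/a_i$. We may
replace $\lambda^i$ by $\lambda^i+s(\beta\mu_0^i-\nu)$, $0\le s\le1$.
Differentiating at $s=0$ gives $W_i(\nu)\le\beta W_i(\mu_0^i)$. Hence
\[\alpha_i\kappa(R\lambda+\sigma,\nu)\le W_i(\nu)
\le c\langle g_i,\nu\rangle\le c\,\alpha_i\kappa(\theta,\nu).\]
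As $\nu$ is arbitrary,
$\alpha_i\kappa(\cdot,R\lambda+\sigma-c\theta)\le0$ $\lambda^i$-a.e.\
for every $i$. Lemma~\ref{l:LS} now gives
$N(\lambda_\varepsilon)\le\bigl\|\,|\sigma-c\theta|\,\bigr\|$. This
proves (\ref{B}), and hence (ii). It is obvious that (ii) implies (i).

\subsection{Necessity of (iii)}

Let $\kappa$ be perfect and assume (i). By Lemma~\ref{l:cap}, every
plate has finite weighted capacity. Let $\mathcal C$ be the convex cone
of all $c\in\mathbb R^I$ for which some $\theta\in\E$ satisfies
\begin{equation}\label{cone}
\alpha_i\kappa(\theta,\nu)\ge c_i\langle g_i,\nu\rangle
\quad\text{for all }i\in I,\ \nu\in\E^+(A_i).
\end{equation}
Suppose that (iii) fails. Then $\mathcal C$ does not meet
$(0,\infty)^I$. So there is $\mathbf b\ne0$ with all $b_i\ge0$ and
$\sum_ib_ic_i\le0$ on $\mathcal C$. We scale it so that $b_i<a_i$.

By Lemma~\ref{l:cap}, $N$ has a minimizer $\mu_0$ on
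$\E(\bA,\ba-\mathbf b,\bg)$. Let $\lambda\in\Ea$ solve the problem for
$\psi_i=0$ and $h=-R\mu_0$, and put $\theta=R\lambda-R\mu_0$. Replace
$\lambda^i$ by $(1-s\langle g_i,\nu\rangle/a_i)\lambda^i+s\nu$ and
differentiate at $s=0$. This gives (\ref{cone}) with
$c_i=\alpha_i\kappa(\theta,\lambda^i)/a_i$. Thus $c\in\mathcal C$, and
\[\|\theta\|^2=\kappa(\theta,R\lambda)-\kappa(\theta,R\mu_0)
\le\sum_ic_ia_i-\sum_ic_i(a_i-b_i)\le0.\]
Hence $|\lambda|=|\mu_0|$. But
$\lambda'=((1-b_i/a_i)\lambda^i)_{i\in I}$ belongs to
$\E(\bA,\ba-\mathbf b,\bg)$, and $N(\lambda')<N(\lambda)=N(\mu_0)$ by
(\ref{mono}). This contradiction completes the proof.\qed

\section{Riesz kernels. Examples}

Except in Example~\ref{ex:dom}, $X=\mathbb R^n$ and
$\kappa(x,y)=|x-y|^{\alpha-n}$, $0<\alpha<n$. We write $M$ and $c$ for
positive constants that may change from line to line.

\subsection{A sharp summability condition}\label{sec:sum}

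\begin{theorem}\label{th:riesz}
Let ${\rm dist}(A^+,A^-)>0$, and put $b_i=a_i/\inf g_i$. Then
{\rm(\ref{S})} holds if $\sum_{i\in I^+}b_i<\infty$. It also holds if
every unit ball meets a bounded number of positive plates and these can
be numbered so that $b_1\ge b_2\ge\cdots$ and
\begin{equation}\label{lorentz}
\sum_kk^{\alpha/n}b_k^2<\infty.
\end{equation}
Conversely, let $b_1\ge b_2\ge\cdots>0$ be square summable and violate
{\rm(\ref{lorentz})}. Then there is a condenser of compact, uniformly
separated plates $A_k^\pm$, with charges $b_k$ and weights $1$, for
which $\Ea\ne\varnothing$ but {\rm(\ref{S})} fails. If $\alpha=2$, it
can be chosen so that the problem is unsolvable even for $\bff=0$.
\end{theorem}

For charges $k^{-p}$ and weights $1$, condition (\ref{old}) requires
$p>1$, whereas (\ref{lorentz}) requires only $p>(n+\alpha)/2n$.

\begin{proof}
Let $\chi$ be the uniform probability measure on the unit ball, and let
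$\mu\in\Ea$. By the separation, $\kappa(x,y)\le M\kappa(x',y)$ for
$x\in A^+$, $y\in A^-$ and $|x'-x|\le1$. Hence
\[\|\mu^+\|^2+\|\mu^-\|^2=\|R\mu\|^2+2\kappa(\mu^+,\mu^-)
\le\|R\mu\|^2+M\|\mu^+*\chi\|\,\|\mu^-\|.\]
So it is enough to bound $\|\mu^+*\chi\|$. In the first case,
$\|\mu^+*\chi\|\le\mu^+(X)\|\chi\|\le M$.

In the second case, let $\phi_j$ be the density of
$\sum_{2^j\le k<2^{j+1}}\mu^k*\chi$. Then
$\|\phi_j\|_{L^1}\le2^jb_{2^j}$ and
$\|\phi_j\|_{L^\infty}\le Mb_{2^j}$. Splitting the integral at
$|x-y|=2^{j/n}$ gives $\kappa(\cdot,\phi_j)\le M2^{j\alpha/n}b_{2^j}$.
Put $\beta_j=2^{j(1+\alpha/n)/2}b_{2^j}$. For $j\le l$ we obtain
\[\kappa(\phi_j,\phi_l)\le M\beta_j\beta_l\,2^{-(l-j)(1-\alpha/n)/2}.\]
Thus $\|\mu^+*\chi\|^2\le M\sum_j\beta_j^2$, which is finite by
(\ref{lorentz}).

For the converse, let $\vartheta$ be the $n$-th order difference, with
step $e_1$, of a smooth nonnegative function supported in $|x|\le1/4$.
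Normalize it so that $\vartheta^\pm$ are probability measures. Their
supports are disjoint. Choose $q$ so large that the translates
$\vartheta_z$, $z\in q\mathbb Z^n$, have uniformly separated supports.
The function $|\xi|^{-\alpha}|\hat\vartheta(\xi)|^2$ is bounded and
rapidly decreasing, so its periodization is bounded. By Parseval's
identity,
\begin{equation}\label{bessel}
\Bigl\|\sum_zt_z\vartheta_z\Bigr\|^2\le M\sum_zt_z^2.
\end{equation}
Let $x_k$ enumerate the points of $q\mathbb Z^n$ with nonnegative first
coordinate in order of increasing modulus, so that
$|x_k|\le Mk^{1/n}$. Let $y_k=-2^kqe_1$. Take for $A_k^\pm$ the support
of $\vartheta^\pm_{x_k}+\vartheta^\pm_{y_k}$. Put
$\eta_k=(\vartheta_{x_k}+\vartheta_{y_k})/2$, and define $\mu_m$ by
\[R\mu_m=\sum_{k\le m}b_k\eta_k+\sum_{k>m}b_k\vartheta_{y_k}.\]
For $k<l$, the mutual energy of $|\vartheta_{y_k}|$ and
$|\vartheta_{y_l}|$ is at most $M2^{-l(n-\alpha)}$. Since
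$\sum b_k^2<\infty$, it follows that $\mu_m\in\Ea$. By (\ref{bessel}),
$\|R\mu_m\|$ is bounded. On the other hand,
\begin{equation}\label{blow}
N(\mu_m)^2\ge c\sum_{l\le k\le m}b_kb_l\,k^{(\alpha-n)/n}
\ge c\sum_{k\le m}k^{\alpha/n}b_k^2\to\infty.
\end{equation}
So (\ref{S}) fails.

If $\alpha=2$, take instead $q=5$ and let $\vartheta^+$, $\vartheta^-$
be the uniform probability measures on $|x|=1$ and $|x|=2$. The
potential of $\vartheta$ equals $w=1-2^{2-n}$ for $|x|\le1$ and vanishes
for $|x|\ge2$. Hence the $\vartheta_z$ are orthogonal, and the above
argument applies. Every $\mu\in\Ea$ satisfies
$\kappa(R\mu,\eta_k)=b_kw/2=b_k\|\eta_k\|^2$. With
$\eta=\sum_kb_k\eta_k\in\Hs$, this gives
$\|R\mu\|^2=\|\eta\|^2+\|R\mu-\eta\|^2$. Since $R\mu_m\to\eta$, a
solution $\lambda$ for $\bff=0$ would have $R\lambda=\eta$. Pairing
with $\vartheta_{x_k}$ shows that $\lambda^+$ puts mass $b_k/2$ on the
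sphere $|x-x_k|=1$. Then $N(\lambda)=\infty$ as in (\ref{blow}), which
is impossible.
\end{proof}

Now take $b_k=k^{-(n+\alpha)/2n}$ and merge all plates of equal sign.
We obtain a condenser of two plates at positive distance, with
$\|R\mu_m\|$ bounded and $N(\mu_m)\to\infty$. This completes the proof
of Theorem~\ref{th:complete}.

\subsection{Examples}

\begin{example}[Plates at distance zero]
Let $n=3$, $\alpha=2$ and $g_i=1$. Take points $z_k$ at mutual distances
at least $5$, and radii $0<r_k<\varrho_k\le1$ with
$\sum\varrho_k<\infty$. Let $A^+$ be the union of the spheres
$|x-z_k|=r_k$, and $A^-$ that of the spheres $|x-z_k|=\varrho_k$. Put
$c_k=r_k\varrho_k/(\varrho_k-r_k)$. We claim that the two-plate problem
is solvable for all admissible fields of Cases I--III if and only if
\begin{equation}\label{sph}
\sum_kc_k^2/r_k<\infty.
\end{equation}

Let $\theta_k$ consist of the uniform charges $c_k$ and $-c_k$ on the
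$k$-th inner and outer spheres. Its potential is $1$ on that inner
sphere and $0$ on all other spheres, and $\|\theta_k^+\|^2=c_k^2/r_k$.
If (\ref{sph}) holds, then $\sum c_k<\infty$ by the Cauchy--Schwarz
inequality, so $\sum\theta_k\in\E$. Let $\omega\in\E^+$ consist of the
uniform charges $\varrho_k$ on the outer spheres. Then
$1\le\kappa(\cdot,\omega)\le M$ on both plates, and
$\theta=(M+1)\sum\theta_k-\omega$ satisfies
Theorem~\ref{th:finite}(iii). Conversely, given $\theta$ as in (iii),
apply Lemma~\ref{l:LS} to $\mu_\pm=\sum_{k\le m}\theta_k^\pm$ and
$\sigma=-\theta$. This bounds the partial sums of (\ref{sph}).
\end{example}

\begin{example}[A bounded field]\label{ex:slow}
Take the single plate $\mathbb R^n$, with $g=1$ and
$\psi=1-(1+|x|)^{-\beta}$, $\beta>0$. Clearly $\tau=1$. We have
$1\in T$ if and only if
$\langle(1+|x|)^{-\beta},\nu\rangle\le M\|\nu\|$ on $\E^+$. Put
$\beta_0=(n-\alpha)/2$. For $\beta>\beta_0$ this inequality follows
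from $\nu(\{|x|\le2^k\})\le M2^{k\beta_0}\|\nu\|$. For
$\beta\le\beta_0$, take $\nu=\sum_{k=1}^m2^{k\beta_0}\chi_k$, where
$\chi_k$ is the uniform probability measure on $|x|\le2^k$. The
integral is then at least $cm$, while $\|\nu\|^2\le Mm$. By
Theorem~\ref{th:field}, the problem is solvable for all fields
$\psi+U^h$, $h\in\Hs$, if and only if $\beta\le(n-\alpha)/2$.
\end{example}

\begin{example}[The role of the domination principle]\label{ex:dom}
Let $X$ consist of two copies $A^\pm=B\times\{\pm\}$ of the closed unit
ball $B\subset\mathbb R^3$. Put
\[\kappa\bigl((x,s),(y,t)\bigr)=\begin{cases}
|x-y|^{-2}+|x-y|^{-1},&s=t,\\ |x-y|^{-2},&s\ne t.\end{cases}\]
This kernel is perfect, because both Riesz kernels involved are. Let
$g_i=a_i=1$. Condition (iii) of Theorem~\ref{th:finite} holds with
$\theta$ equal to Lebesgue measure on $A^+$ minus Lebesgue measure on
$A^-$. The energy $\|R\mu\|^2$ is the sum of the Newtonian energies of
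$\mu^+$ and $\mu^-$ and the $|x-y|^{-2}$-energy of their difference, all
regarded as measures on $B$. Its infimum is $2$, approached by uniform
measures on thin shells. Only the uniform measures on the unit sphere
could attain it, and they have infinite $|x-y|^{-2}$-energy. So the
problem is unsolvable for $\bff=0$.
\end{example}

\end{document}
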